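\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\hat{\mathcal{A}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cour}[1]{[\![ #1 ]\!]}
\newcommand{\inp}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Non-principal $T$-duality by Cartan calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cavalcanti and Witte that $T$-dual
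standard torus actions have isomorphic Courant algebroids of invariant elliptic
sections. The isomorphism is found by inverting one $k\times k$ matrix, and it
preserves brackets by Cartan's formulas. The proof uses no spinors, connections
or Courant reduction, and no calculus on the singular part of the
correspondence space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note has one purpose: to prove, by elementary means, that $T$-duality for
torus actions with fixed points is an isomorphism of Courant algebroids.

\subsection{$T$-duality}
Bouwknegt, Evslin, Hannabuss and Mathai \cite{BEM04,BHM04} formulated
$T$-duality as a relation between principal torus bundles carrying closed
three-forms. Cavalcanti and Gualtieri \cite{CG11} showed that this relation
identifies the invariant sections of $TM\oplus T^*M$ on the two sides, together
with their pairings and brackets. Cavalcanti and Witte \cite{CW22} then allowed
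the action to have isotropy, by replacing $TM$ with the elliptic tangent bundle.
Their main result is the following.

\begin{introtheorem}
Let $M$ and $\hat M$ carry standard $T^k$-actions over the same base, with
elliptic tangent bundles $\A$ and $\Ah$ and closed invariant forms
$H\in\Omega^3(\A)$ and $\hat H\in\Omega^3(\Ah)$. If $(M,H)$ and
$(\hat M,\hat H)$ are $T$-dual, there is an isomorphism of Courant algebroids
\[
(\A\oplus\A^*)/T^k\overset{\simeq}{\longrightarrow}(\Ah\oplus\Ah^*)/T^k .
\]
\end{introtheorem}

For the proof, \cite{CW22} refers to the principal case
\cite[Theorem 3.1]{CG11}, which goes through spinors. There one builds a
Fourier--Mukai transform on invariant forms and shows that it is invertible, that
it intertwines the twisted differentials, and that it intertwines the Clifford
actions. The theorem then follows by writing the Courant bracket as a derived
bracket. In the non-principal case the transform has to be defined through a
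singular correspondence space.

Other routes are known when the fibres do not degenerate. Baraglia \cite{Ba12}
splits both sides using connections, and \cite[Section 6]{CG11} describes the
duality by Courant reduction. The work closest to this note is that of De Fraja,
Marotta and Szabo \cite{DMS23}, which builds on Vysok\'y's \cite{Vy20}. They
recover the isomorphism without the Fourier--Mukai transform, from a Courant
algebroid relation obtained by composing two reductions over a smooth
correspondence space.

\subsection{Related sections}
Our proof rests on a single equation. Let $F$ be the two-form on the
correspondence space which defines the duality, and let $p,\hat p$ be the two
projections. We match $X+\xi$ with $\hat X+\hat\xi$ when
\[
p^*\xi-\hat p^*\hat\xi=\iota_{X+\hat X}F .
\]
The equation is linear, and non-degeneracy of $F$ lets us solve it for either
section in terms of the other. Evaluating it on $X+\hat X$ shows that the pairing
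is preserved. Cartan's formulas show that it passes to brackets. The singular
orbits matter only when we check that the solution is smooth.

The ingredients have a history. The map we obtain is that of \cite{CG11}, and
solving the equation is their choice of a preferred lift of $X$. The equation
itself describes Gualtieri's generalized tangent bundle of a submanifold with a
two-form \cite{Gu04}, and the correspondence space is viewed as such a
submanifold in \cite{CG11}. The bracket computation is the one behind gauge
transformations \cite{SW01} and morphisms of exact Courant algebroids
\cite{ABM09,BIS09}. The contribution of this note is to show that these few lines
already make a complete proof, singular orbits included. We take definitions from
\cite{CW22}, but we use none of its results and no result on principal
$T$-duality. We quote only the local frame of the elliptic tangent bundle and
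Schwarz's theorem on invariant functions.

\subsection{Organisation of the paper}
Section \ref{sec:background} fixes the definitions and gives a local frame on the
correspondence space. Section \ref{sec:Tduality} proves the theorem. It ends by
deducing the isomorphism of twisted complexes, which was the starting point of the
spinor proof.

\section{Torus actions and the correspondence space}\label{sec:background}
In this section we describe the objects in the theorem in terms of invariant
frames, so that all their coefficients become smooth functions on the base.

\subsection{Standard actions and their Courant algebroids}

\begin{definition}
A $T^k$-action on $M$ is \textbf{standard} if, up to an automorphism of $T^k$,
every orbit has an invariant neighbourhood of the form
$T^{k-l}\times\cc^l\times\rr^m$, where $T^{k-l}$ acts on itself by translations
and $T^l$ rotates the coordinates of $\cc^l$.
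\end{definition}

We use coordinates $(\psi,z,x)$ on such a chart and put $z_s=r_se^{i\theta_s}$
and $t_s=r_s^2$.

\begin{theorem}[Schwarz \cite{Sc75}]
Let a compact Lie group act linearly on $\rr^n$, and let $P_1,\dots,P_q$ generate
the algebra of invariant polynomials. Then every invariant smooth function is a
smooth function of $P_1,\dots,P_q$.
\end{theorem}

So the invariant smooth functions on a chart are the smooth functions of $(t,x)$.
These coordinates make the \textbf{base} $B=M/T^k$ a manifold with corners, and we
identify $C^\infty(B)$ with the invariant smooth functions on $M$. The quotient
map $\pi\colon M\to B$ is a submersion over the interior $B^\circ$.

The \textbf{elliptic tangent bundle} $\A$, written $\A_{|D|}$ in \cite{CW22}, is
the Lie algebroid of vector fields preserving the ideal locally generated by
$t_1\cdots t_l$. It equals $TM$ over $B^\circ$, and on a chart it has the frame
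\cite{CG17,CKW20}
\begin{equation}\label{eq:frame}
\partial_{\psi_1},\dots,\partial_{\psi_{k-l}},\
\partial_{\theta_1},\dots,\partial_{\theta_l},\qquad
r_1\partial_{r_1},\dots,r_l\partial_{r_l},\
\partial_{x_1},\dots,\partial_{x_m}.
\end{equation}
This frame is invariant, so a section of $\A\oplus\A^*$ is invariant exactly when
its coefficients are functions on $B$. The invariant sections are therefore the
sections of a vector bundle $(\A\oplus\A^*)/T^k$ over $B$. A closed invariant form
$H\in\Omega^3(\A)$ makes this bundle a Courant algebroid, with anchor
$X+\xi\mapsto\pi_*X$ and
\begin{align*}
\inp{X+\xi,Y+\eta}&=\tfrac12\big(\eta(X)+\xi(Y)\big),\\
\Cour{X+\xi,Y+\eta}_H&=[X,Y]+\Lie_X\eta-\iota_Yd\xi+\iota_X\iota_YH .
\end{align*}
An \textbf{isomorphism} of Courant algebroids over $B$ is a vector bundle
isomorphism preserving anchor, pairing and bracket.

\subsection{The correspondence space}
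Let $\hat M$ carry a second standard $T^k$-action whose base is the same manifold
with corners $B$. Objects on $\hat M$ carry a hat. We write $v_1,\dots,v_k$ and
$\hat v_1,\dots,\hat v_k$ for the infinitesimal generators of the two actions.

The \textbf{correspondence space} is the closed subset $N=M\times_B\hat M$ of
$M\times\hat M$, with projections $p$ and $\hat p$. Its part $N^\circ$ over
$B^\circ$ is a submanifold, whose tangent vectors are the pairs with equal images
in $TB^\circ$. Since $\pi$ and $\hat\pi$ are open maps and $B^\circ$ is dense in
$B$, the set $N^\circ$ is dense in $N$.

As in \cite{CW22}, a function on $N$ is \textbf{smooth} if it locally extends to a
smooth function on $M\times\hat M$. The sections of $\A\times_B\Ah$ are the
restrictions to $N$ of those sections of the product $\A\boxtimes\Ah$ which are
tangent to $N$, or equivalently, by density, to $N^\circ$. Over $N^\circ$ this
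gives the ordinary tangent bundle, with its ordinary forms and exterior
derivative. We regard sections of $\A$ and of $\Ah$ as sections of
$\A\boxtimes\Ah$.

\begin{lemma}\label{lem:frames}\leavevmode
\begin{enumerate}
\item[(a)] Locally over $B$ there are invariant frames $(v_i,h_a)$ of $\A$ and
$(\hat v_j,\hat h_a)$ of $\Ah$ such that a section of $\A\boxtimes\Ah$ is tangent
to $N$ if and only if its coefficients of $h_a$ and $\hat h_a$ agree on $N$ for
every $a$. Hence $v_i$, $\hat v_j$ and $w_a:=h_a+\hat h_a$ form an invariant frame
of $\A\times_B\Ah$.
\item[(b)] A $T^{2k}$-invariant smooth function on $N$ is a smooth function on
$B$. The same holds over any open subset of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first $k$ fields in \eqref{eq:frame} differ from the $v_i$ by a constant
invertible matrix. Let the $h_a$ be the remaining ones. They project to the fields
$2t_s\partial_{t_s}$ and $\partial_{x_c}$, which form a local basis of the module
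of vector fields on $B$ tangent to all boundary faces. A chart of $\hat M$ gives
fields $\hat h_a$ projecting to another basis of this module. After changing the
$\hat h_a$ by an invertible matrix of functions on $B$, we have
$\hat\pi_*\hat h_a=\pi_*h_a$. These projections are pointwise independent on
$B^\circ$, while the generators project to zero. So tangency to $N^\circ$ means
that the coefficients agree on $N^\circ$, and hence on $N$.

(b) Extend the function to $M\times\hat M$ with a partition of unity and average
over $T^{2k}$. This does not change it on $N$. The product action is standard with
base $B\times B$, so the average is a smooth function on $B\times B$. Restrict it
to the diagonal.
\end{proof}

\section{Non-principal $T$-duality}\label{sec:Tduality}
We now recall the duality relation and prove the theorem.

\subsection{$T$-duality}

\begin{definition}[\cite{CW22}]\label{def:Tdual}
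Let $H\in\Omega^3(\A)$ and $\hat H\in\Omega^3(\Ah)$ be closed and invariant. The
pairs $(M,H)$ and $(\hat M,\hat H)$ are \textbf{$T$-dual} if there is a
$T^{2k}$-invariant form $F\in\Omega^2(\A\times_B\Ah)$ such that
\[
dF=p^*H-\hat p^*\hat H
\]
and the matrix $F(\hat v_j,v_i)$ is invertible at every point of $N$.
\end{definition}

By Lemma \ref{lem:frames}(a), the $\hat v_j$ and the $v_i$ span the kernels of $p$
and $\hat p$ on $\A\times_B\Ah$. So the last condition is the non-degeneracy
required in \cite{CW22}. Nothing is assumed about the other components of $F$.

\subsection{Courant algebroids}

\begin{definition}
Let $u=X+\xi$ and $\hat u=\hat X+\hat\xi$ be invariant sections of $\A\oplus\A^*$
and $\Ah\oplus\Ah^*$ over an open subset of $B$. They are \textbf{$F$-related} if
$Z=X+\hat X$ is tangent to $N^\circ$ and
\begin{equation}\label{eq:related}
p^*\xi-\hat p^*\hat\xi=\iota_ZF\qquad\text{on }N^\circ.
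\end{equation}
\end{definition}

\begin{theorem}\label{th:main}
Let $M$ and $\hat M$ carry standard $T^k$-actions over $B$, and let $(M,H)$ and
$(\hat M,\hat H)$ be $T$-dual by means of $F$. Then every invariant section $u$ is
$F$-related to exactly one invariant section $\varphi(u)$, and
\[
\varphi\colon(\A\oplus\A^*)/T^k\longrightarrow(\Ah\oplus\Ah^*)/T^k
\]
is an isomorphism of Courant algebroids over $B$.
\end{theorem}

\begin{proof}
\emph{The map.} Use the frames of Lemma \ref{lem:frames} and write $u=X+\xi$ with
$X=\sum f^iv_i+\sum g^ah_a$. The tangency condition says that
\[
Z=Z_0+\sum_j\hat f^j\hat v_j,\qquad\text{where }Z_0=\sum_if^iv_i+\sum_ag^aw_a,
\]
for some functions $\hat f^j$ on the base. Evaluated on $v_i$, $\hat v_j$ and
$w_a$, equation \eqref{eq:related} reads
\begin{align*}
\textstyle\sum_j\hat f^jF(\hat v_j,v_i)&=\xi(v_i)-F(Z_0,v_i),\\
\hat\xi(\hat v_j)&=-F(Z,\hat v_j),\\
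\hat\xi(\hat h_a)&=\xi(h_a)-F(Z,w_a).
\end{align*}
By Lemma \ref{lem:frames}(b) the components of $F$ are smooth functions on the
base, boundary included, and the matrix $F(\hat v_j,v_i)$ is invertible
everywhere. So the first line has a unique smooth solution $(\hat f^j)$. This
determines $\hat X$, and the other two lines then give $\hat\xi$. By uniqueness
the local solutions glue, and they depend $C^\infty(B)$-linearly on $u$. Thus
$\varphi$ is a bundle map. Exchanging $M$ with $\hat M$ and $F$ with $-F$ gives
its inverse.

\emph{Anchor and pairing.} Tangency of $Z$ means $\pi_*X=\hat\pi_*\hat X$.
Evaluating \eqref{eq:related} on $Z$ gives $\xi(X)-\hat\xi(\hat X)=F(Z,Z)=0$, that
is, $\inp{u,u}=\inp{\varphi(u),\varphi(u)}$. Both identities hold on $B^\circ$,
hence on $B$, and polarisation shows that $\varphi$ preserves the pairing.

\emph{Bracket.} Let $u'=Y+\eta$ be a second invariant section, with
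$\varphi(u')=\hat Y+\hat\eta$ and $W=Y+\hat Y$. The vector parts of
$\Cour{u,u'}_H$ and $\Cour{\varphi(u),\varphi(u')}_{\hat H}$ add up to $[Z,W]$,
which is tangent to $N^\circ$. On the manifold $N^\circ$, the fields $Z,W$ project
to $X,Y$ under $p$ and to $\hat X,\hat Y$ under $\hat p$. So the pull-backs of the
form parts of the two brackets differ by
\begin{align*}
&\Lie_Z(p^*\eta-\hat p^*\hat\eta)-\iota_Wd(p^*\xi-\hat p^*\hat\xi)
 +\iota_Z\iota_W(p^*H-\hat p^*\hat H)\\
&\qquad=\Lie_Z\iota_WF-\iota_W\big(d\iota_ZF+\iota_ZdF\big)
 =\Lie_Z\iota_WF-\iota_W\Lie_ZF=\iota_{[Z,W]}F .
\end{align*}
The two brackets are therefore $F$-related, which means that
$\varphi(\Cour{u,u'}_H)=\Cour{\varphi(u),\varphi(u')}_{\hat H}$.
\end{proof}

\begin{remark}
For free actions $N=N^\circ$, Lemma \ref{lem:frames} amounts to choosing local
trivialisations, and the argument above is a proof of \cite[Theorem 3.1]{CG11}.
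\end{remark}

\begin{example}[$\cc$]
Take $M=\hat M=\cc$ with the rotation action, $H=\hat H=0$ and
$F=d\hat\theta\wedge d\theta$. Here $N$ is a cone over a two-torus. For smooth
functions $f,g,\alpha,\beta$ of $r^2=\hat r^2$, the three lines in the proof give
\[
\varphi\big(g\,r\partial_r+f\,\partial_\theta+\alpha\,d\log r+\beta\,d\theta\big)
=g\,\hat r\partial_{\hat r}+\beta\,\partial_{\hat\theta}
+\alpha\,d\log\hat r+f\,d\hat\theta .
\]
So the tangent and cotangent circle directions are exchanged, also at the fixed
point.
\end{example}

\subsection{Spinors}
The proof is complete at this point. We add that the isomorphism of twisted
complexes \cite{BEM04,CG11,CW22} now follows from the theorem.

Write $d_H=d+H\wedge$ and $(X+\xi)\cdot\sigma=\iota_X\sigma+\xi\wedge\sigma$. For
an invariant form $\sigma\in\Omega^\bullet(\A)$, the form
$\iota_{v_1}\cdots\iota_{v_k}(e^F\wedge p^*\sigma)$ is invariant and is
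annihilated by every $\iota_{v_i}$. By Lemma \ref{lem:frames} it equals
$\hat p^*\tau(\sigma)$ for a unique invariant form
$\tau(\sigma)\in\Omega^\bullet(\Ah)$.

\begin{corollary}
The map $\tau$ is a bijection between the invariant forms of $\A$ and those of
$\Ah$, and
\[
\varphi(u)\cdot\tau(\sigma)=(-1)^k\tau(u\cdot\sigma),\qquad
d_{\hat H}\tau(\sigma)=(-1)^k\tau(d_H\sigma).
\]
\end{corollary}

\begin{proof}
Let $\varphi(u)=\hat X+\hat\xi$. On $N^\circ$, equation \eqref{eq:related} and
Definition \ref{def:Tdual} give
\begin{align*}
(\iota_Z+\hat p^*\hat\xi\wedge)(e^F\wedge p^*\sigma)&=e^F\wedge p^*(u\cdot\sigma),\\
(d+\hat p^*\hat H\wedge)(e^F\wedge p^*\sigma)&=e^F\wedge p^*(d_H\sigma).
\end{align*}
On invariant forms, both operators on the left anticommute with each
$\iota_{v_i}$. This proves the two identities over $B^\circ$, and hence over $B$.

The map $\tau$ is $C^\infty(B)$-linear, so it is a map between vector bundles of
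equal rank over $B$. By the first identity, its kernel in each fibre is a
submodule of an irreducible Clifford module. The kernel is not the whole fibre: if
$\sigma$ is a $k$-form with $\iota_{v_1}\cdots\iota_{v_k}\sigma=1$, then
$\tau(\sigma)$ has degree zero part $1$. So the kernel vanishes.
\end{proof}

\end{document}
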